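\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}

\title{A short reduction of Sch\"affer's conjecture for even $k\le 42$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"affer predicted in 1956 when $S_k(x)=1^k+\cdots+x^k$ can be a perfect
power $y^n$. Chen, Choi, and Houle recently confirmed this for even $k\le42$
by a descent, a bound for $n$, and a machine computation. We give short
elementary replacements for the first two steps. One Taylor expansion
determines the coefficients in the descent exactly, and one determinant gives
$n<12810$. We do not replace or repeat the computation, so this is a
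simplification of part of their proof, not a complete new proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $S_k(x)=1^k+2^k+\cdots+x^k$. The following problem goes back to
\cite{Sch}.

\begin{conj}
\textit{(Sch\"affer)} If $(k,n)\notin\{(1,2),(3,2),(3,4),(5,2)\}$, then
\begin{equation}\label{main}
S_k(x)=y^n,\qquad x,y,n\ge2,
\end{equation}
has no solution in positive integers other than $S_2(24)=70^2$.
\end{conj}

Jacobson, Pint\'er, and Walsh \cite{JPW} settled the case $n=2$ for even
$k\le58$. Bennett, Gy\H{o}ry, and Pint\'er \cite{BGP} settled all $n$ for
$k\le11$, and Pint\'er \cite{P97} gave bounds for $n$ in terms of $k$. Results
which restrict $x$ instead of $k$ appear in \cite{Hajdu,BHMP,P26a}. The work
closest to ours is that of Chen, Choi, and Houle.

\begin{theorem}\label{cch}
\cite{CCH} For even $k\le42$, the only solution of \eqref{main} is
$S_2(24)=70^2$.
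\end{theorem}

(This exception is omitted from the theorem as printed in \cite{CCH}.) Their
proof uses resultants and an analysis of common divisors to pass to systems of
three binomial Thue equations. It bounds $n$ with modular forms and with a
quoted estimate for two logarithms, applied to one equation at a time. The
remaining exponents are eliminated in {\tt Magma}.

We shorten the reduction in two ways. First, at a prime dividing $x$, $x+1$, or
$2x+1$, the valuation of $S_k(x)$ is that of the first term of a Taylor
expansion, so no analysis of common divisors is needed. Second, we put all
three equations into a single interpolation determinant. This bounds $n$ with
no modular forms and no quoted transcendence estimate.

Both tools have a history. Related valuation formulas for power sums are found
in \cite{Lengyel,Kellner,ST,Hajdu,P26a}, and Pint\'er \cite{P26b} uses a
descent by exact valuations for $x^k+(x+1)^k=y^n$. Our determinant and its
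nonvanishing argument are adapted from Laurent \cite{Laurent} and Laurent,
Mignotte, and Nesterenko \cite{LMN}. Mignotte \cite{Mignotte} obtained an
exponent bound of the same shape for one binomial equation. The idea that
simultaneous linear forms give better estimates appears in Loxton
\cite{Loxton}.

For even $k$, let $B_k$ be the Bernoulli number, and put
\[
|B_k|=\frac{N_k}{D_k}\ \text{ in lowest terms},\qquad
M_k=2^{k-1}-1,\qquad H_k=2N_kD_kM_k.
\]
We prove the following two results.

\begin{theorem}\label{reduction}
Suppose \eqref{main} holds with $k\le42$ even. Then
\begin{equation}\label{system}
x=au_0^n,\qquad x+1=bu_1^n,\qquad 2x+1=cu_2^n
\end{equation}
for pairwise coprime $u_0,u_1,u_2\in\N$, where
\begin{equation}\label{abc}
a=\prod_{p\mid x}p^{-v_p(B_k)},\qquad
b=\prod_{p\mid x+1}p^{-v_p(B_k)},\qquad
c=\prod_{p\mid 2x+1}p^{-v_p(M_kB_k)}.
\end{equation}
Moreover, $n<150\log H_k<12810$.
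\end{theorem}

\begin{theorem}\label{all-k}
Suppose \eqref{main} holds with $k$ even, of any size. Then either
$x(x+1)(2x+1)$ divides $N_kD_kM_k$, or $n<150\log H_k$.
\end{theorem}

\textbf{These results fall short of Theorem~\ref{cch}.} They prove it for
$n\ge150\log H_k$ and reduce the rest to an explicit finite list of systems.
Section~\ref{even} removes the systems with evident solutions. We have not
solved the others.

\section{Descent step}

Let $B_m(X)$ be the $m$th Bernoulli polynomial and let
$\theta\in\{0,\frac12,1\}$. We use the following classical facts.
\begin{enumerate}
\item For even $k\ge2$, we have $S_k(x)=B_{k+1}(x+1)/(k+1)$.
\item For odd $m\ge3$, we have $B_m(\theta)=0$. For even $m$, we have
$B_m(0)=B_m(1)=B_m$ and $B_m(\frac12)=(2^{1-m}-1)B_m$.
\item (von Staudt--Clausen) For even $m\ge2$, the denominator $D_m$ is the
product of the primes $p$ with $p-1\mid m$.
\item (Kummer) If $p\ge5$ and $k\equiv2\pmod{p-1}$, then
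$B_k/k\equiv1/12\pmod p$.
\end{enumerate}

Table~\ref{constants} lists the standard factorizations of $N_k$ and $M_k$. It
shows that for even $k\le42$,
\begin{equation}\label{squarefree}
v_p(N_kM_k)\le1\text{ for all $p$, except that }
v_7(N_kM_k)=2\text{ for }k=22,28.
\end{equation}

\begin{table}[ht]
\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
$k$&$N_k$&$D_k$&$M_k$\\
\hline
2&1&6&1\\
4&1&30&7\\
6&1&42&31\\
8&1&30&127\\
10&5&66&$7\cdot73$\\
12&691&2730&$23\cdot89$\\
14&7&6&8191\\
16&3617&510&$7\cdot31\cdot151$\\
18&43867&798&131071\\
20&$283\cdot617$&330&524287\\
22&$11\cdot131\cdot593$&138&$7^2\cdot127\cdot337$\\
24&$103\cdot2294797$&2730&$47\cdot178481$\\
26&$13\cdot657931$&6&$31\cdot601\cdot1801$\\
28&$7\cdot9349\cdot362903$&870&$7\cdot73\cdot262657$\\
30&$5\cdot1721\cdot1001259881$&14322&$233\cdot1103\cdot2089$\\
32&$37\cdot683\cdot305065927$&510&2147483647\\
34&$17\cdot151628697551$&6&$7\cdot23\cdot89\cdot599479$\\
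36&26315271553053477373&1919190&$31\cdot71\cdot127\cdot122921$\\
38&$19\cdot154210205991661$&6&$223\cdot616318177$\\
40&$137616929\cdot1897170067619$&13530&$7\cdot79\cdot8191\cdot121369$\\
42&1520097643918070802691&1806&$13367\cdot164511353$\\
\hline
\end{tabular}
\medskip
\caption{The numbers $N_k$, $D_k$, and $M_k$}\label{constants}
\end{table}

\begin{lemma}\label{valuation}
Let $k\ge2$ be even, $x\in\N$, $\theta\in\{0,\frac12,1\}$, and
$t=x+1-\theta$. Let $p$ be a prime with $v_p(t)\ge1$. Then
\begin{equation}\label{val}
v_p(S_k(x))=v_p(t)+v_p(B_k(\theta))
\end{equation}
in each of the following cases: (i) $p\le3$; (ii)
$v_p(t)>v_p(B_k(\theta))$; (iii) $k\le42$.
\end{lemma}

\begin{proof}
Expanding $B_{k+1}(\theta+t)$ about $\theta$ gives
\[
\frac{S_k(x)}{t}=B_k(\theta)+\sum_{j=1}^{k/2}E_j+E,
\]
where
\[
E_j=\binom{k}{2j}B_{k-2j}(\theta)\frac{t^{2j}}{2j+1},\qquad
E=\left(\theta-\tfrac12\right)t^{k-1}.
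\]
It is enough to show that $E$ and all $E_j$ have larger valuation than
$B_k(\theta)$. Note that $p$ is odd if $\theta=\frac12$. By facts (2) and (3),
\begin{equation}\label{terms}
v_p(E_j)\ge 2j\,v_p(t)-1-v_p(2j+1).
\end{equation}

If $p\le3$, then $E$ and the $E_j$ are $p$-integral, whereas
$v_p(B_k(\theta))=-1$ because $6\mid D_k$ and $3\nmid M_k$. If $p\ge5$, then
$E$ and the $E_j$ have valuation at least $v_p(t)$. This proves cases (i) and
(ii).

For (iii) we may now assume $p\ge5$ and $v_p(B_k(\theta))\ge1$. Then $k\ge4$,
so $v_p(E)\ge3$. For $j\ge2$, \eqref{terms} gives $v_p(E_j)\ge2$, and
$v_p(E_j)\ge3$ if $p\ge7$. It remains to consider
\[
E_1=k(k-1)B_{k-2}(\theta)\,t^2/6.
\]
If $p-1\nmid k-2$, then $B_{k-2}(\theta)$ is $p$-integral. If $p-1\mid k-2$,
then $M_k\equiv1\pmod p$, so $p\mid N_k$, and fact (4) forces $p\mid k$. In
both cases $v_p(E_1)\ge2$, which suffices when $v_p(B_k(\theta))=1$.

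By \eqref{squarefree}, the only other possibility is $v_p(B_k(\theta))=2$ with
$p=7$ and $k\in\{22,28\}$. There $7\mid k(k-1)$ and $6\nmid k-2$, so
$v_7(E_1)\ge3$.
\end{proof}

\begin{prop}\label{descent}
Suppose \eqref{main} holds with $k$ even. Then \eqref{system} holds with
pairwise coprime $u_0,u_1,u_2\in\N$ and positive $a,b,c\in\Q$ such that:
\begin{enumerate}
\item the product of the numerators and denominators of $a,b,c$ divides
$N_kD_kM_k$;
\item the seven numbers $1$, $(a/b)^{\pm1}$, $(2a/c)^{\pm1}$, $(2b/c)^{\pm1}$
are distinct;
\item if $k\le42$, then $a,b,c$ are given by \eqref{abc}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p\mid x$ and take $\theta=1$. If \eqref{val} holds, then
$v_p(x)=nv_p(y)-v_p(B_k)$, and we put $p^{v_p(y)}$ into $u_0$ and
$p^{-v_p(B_k)}$ into $a$. Otherwise Lemma~\ref{valuation} shows that $k>42$,
$p\ge5$, and $v_p(x)\le v_p(B_k)$, and we put $p^{v_p(x)}$ into $a$. Treat
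$x+1$ and $2x+1$ in the same way, with $\theta=0$ and $\theta=\frac12$; for odd
$p$ we have $v_p(B_k(\frac12))=v_p(M_kB_k)$. Since $x$, $x+1$, and $2x+1$ are
pairwise coprime, this gives \eqref{system}, (1), and (3).

If (2) fails, then either two of $2a,2b,c$ are equal, or one is the geometric
mean of the other two. The first is impossible because their $2$-adic
valuations are $0,1,2$ in some order. The second would make $4abc$ a cube. But
$3$ divides exactly one of $x$, $x+1$, and $2x+1$, so $v_3(4abc)=1$.
\end{proof}

\begin{remark}\label{count}
Let $k\le42$. Suppose $s$ primes $p\ge5$ divide $N_kD_k$, and $s'$ further
primes divide $M_k$. The triple \eqref{abc} depends only on which of $x$,
$x+1$, $2x+1$, if any, each prime divides. So there are at most
$6\cdot4^s\cdot2^{s'}$ triples, and the list does not depend on $n$. This
number is $48$ for $k=14$ and $1536$ for $k=42$. It is largest for $k=36$,
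where it is $393216$.
\end{remark}

\section{Linear forms in logarithms}

For a positive rational number $r/s$ in lowest terms, put
$\lambda(r/s)=\log(rs)$. Then $|\log\alpha|\le\lambda(\alpha)
=\lambda(1/\alpha)$ and $\lambda(\alpha\beta)\le\lambda(\alpha)+\lambda(\beta)$.

\begin{theorem}\label{bound}
Let $a,b,c$ be positive rational numbers satisfying
Proposition~\ref{descent}(2), and let
\[
h\ge\max\{\lambda(a)+\lambda(b)+\lambda(c)+\log2,\ \log12\}.
\]
If \eqref{system} holds with $x,n,u_0,u_1,u_2\in\N$, and the $u_i$ are not all
equal, then $n<150h$.
\end{theorem}

\begin{proof}
Suppose $n\ge150h$, so that $n\ge373$. Put $U=\log\max\{u_0,u_1,u_2\}$ and
$T=nU$. Let $(\alpha_i,\beta_i)$, $0\le i\le6$, be the pair $(1,1)$, the pairs
\[
(u_1/u_0,\ a/b),\qquad (u_2/u_0,\ 2a/c),\qquad (u_2/u_1,\ 2b/c),
\]
and their componentwise inverses. The $\beta_i$ are distinct, and
\begin{equation}\label{heights}
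\lambda(\beta_i)\le h,\qquad \sum_i\lambda(\beta_i)\le4h,\qquad
\sum_i\lambda(\alpha_i)\le12U.
\end{equation}
By \eqref{system}, each $\alpha_i^n/\beta_i$ is a quotient of members of
$\{2x,2x+1,2x+2\}$, and $3x\ge2x+1\ge e^{T-h}$. Hence the linear forms
$\Lambda_i=n\log\alpha_i-\log\beta_i$ satisfy
\begin{equation}\label{small}
|\Lambda_i|\le1/x\le3e^{h-T}.
\end{equation}
As $T\ge n\log2>100h$, this is less than $h/1000$. So \eqref{heights} gives
\begin{equation}\label{near-one}
|\log\alpha_i|\le\frac{1.001}{150},\qquad
\sum_i|\log\alpha_i|\le\frac{4.01}{150}.
\end{equation}
Some $\alpha_i$ is a quotient of distinct positive integers at most $e^U$, and
for it $|\log\alpha_i|\ge e^{-U}$. Thus $e^U>149$, so $U>5$ and $T>1865$.

Choose
\[
K=\lfloor T/15\rfloor,\quad L=7K,\quad R_1=\lfloor n/16\rfloor,\quad
R_2=\lceil2U\rceil+3,\quad Z=R_1+nR_2.
\]
The lower bounds for $U$ and $T$ give
\begin{equation}\label{parameters}
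K\ge0.066T,\qquad R_2\le2.8U,\qquad Z\le2.82T\le43K.
\end{equation}
Consider the rational matrix with entries
\[
\binom{r+ns}{j}\alpha_i^r\beta_i^s.
\]
Its $L$ rows are indexed by $(i,j)$ with $0\le i\le6$ and $0\le j<K$. Its
columns are indexed by the integer pairs $(r,s)$ with $|r|\le R_1$ and
$|s|\le R_2$. We find a nonzero $L\times L$ minor and estimate it in two ways.

\medskip\noindent\textit{A nonzero minor.}
A linear dependence among the rows gives polynomials $P_i$ of degree less than
$K$, not all zero, such that
\begin{equation}\label{relation}
\sum_iP_i(r+ns)\alpha_i^r\beta_i^s=0\qquad(|r|\le R_1,\ |s|\le R_2).
\end{equation}
Let $I=\{i:P_i\ne0\}$ and
\[
F(X)=\det\bigl(P_i(X+nq)\beta_i^q\bigr)_{i\in I,\ 0\le q<|I|}.
\]
The degree of $F$ is at most $d=\sum_{i\in I}\deg P_i<L$. Its coefficient of
$X^d$ is the product of the leading coefficients of the $P_i$ and a Vandermonde
determinant in the distinct numbers $\beta_i$. So $F\ne0$.

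For $|r|\le R_1$ and $-R_2\le s\le R_2-6$, the relations \eqref{relation} at
the points $(r,s+q)$ show that $F(r+ns)=0$. These integers $r+ns$ are distinct
because $2R_1<n$. Their number is
\[
(2R_1+1)(2R_2-5)>(n/8-1)\cdot4U>7T/15\ge L,
\]
which is impossible. The rows are therefore independent, and we may choose $L$
columns $(r_\nu,s_\nu)$ whose determinant $\Delta$ is nonzero.

\medskip\noindent\textit{The lower bound.}
Multiplication by $\exp(R_1\lambda(\alpha_i)+R_2\lambda(\beta_i))$ makes row
$(i,j)$ integral. By \eqref{heights}, \eqref{parameters}, and $h\le n/150$,
\begin{equation}\label{lower}
\frac{\log|\Delta|}{L}\ge-\frac{12R_1U+4R_2h}{7}
\ge-\frac17\left(\frac{12}{16}+\frac{11.2}{150}\right)T\ge-0.118T.
\end{equation}

\medskip\noindent\textit{The upper bound.}
Put $z_\nu=r_\nu+ns_\nu$ and $f_{ij}(z)=z^j\alpha_i^z/j!$. Row operations
replace $\binom zj$ by $z^j/j!$ without changing $\Delta$. Hence
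\[
\Delta=\det\bigl(f_{ij}(z_\nu)(1+\varepsilon_{i\nu})\bigr),\qquad
\varepsilon_{i\nu}=e^{-s_\nu\Lambda_i}-1.
\]
We have $6R_2\le17U\le e^U$ and $U+h\le T/373+T/750<T/15$. So \eqref{small},
with the inequality $|e^z-1|\le2|z|$ for $|z|\le1$, gives
\[
|\varepsilon_{i\nu}|\le6R_2e^{h-T}\le e^{-14T/15}\le e^{-2L}.
\]

By linearity in the rows, $\Delta=\sum_J\Delta_J$, where $J$ runs over the
$2^L$ sets of rows. In $\Delta_J$, the rows in $J$ have entries
$f_{ij}(z_\nu)$ and the others have entries $f_{ij}(z_\nu)\varepsilon_{i\nu}$.
Fix $J$, let $m=|J|$, and define an entire function $\Delta_J(\zeta)$ by
replacing $z_\nu$ with $\zeta z_\nu$ in the rows of $J$. Expand these rows in
powers of $\zeta$. In each of them, the coefficient of $\zeta^q$ is a multiple
of the same vector $(z_\nu^q)_\nu$. A nonzero term must therefore use $m$
different exponents $q$, so $\Delta_J(\zeta)$ vanishes at $0$ to order at least
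$m(m-1)/2$. The maximum principle on $|\zeta|=e^2$ now gives
\[
|\Delta_J|\le e^{-m(m-1)-2L(L-m)}\,L!\prod_{i,j}\mu_{ij}
\le e^{-L(L-1)}L^L\prod_{i,j}\mu_{ij},
\]
where $\mu_{ij}=\max_{|z|\le e^2Z}|f_{ij}(z)|$. Since $K^j/j!\le e^K$ and
$Z\le43K$,
\[
\log\mu_{ij}\le K+j\log(43e^2)+e^2Z|\log\alpha_i|.
\]
By \eqref{near-one} and \eqref{parameters}, the average of the right side over
all rows is at most
\[
K+\frac K2\log(43e^2)+\frac{e^2\cdot2.82\cdot4.01}{7\cdot150}\,T
\le3.89K+0.08T.
\]
Summing over $J$, and using $2L<T$ and $K\ge0.066T$, we obtain
\begin{equation}\label{upper}
\frac{\log|\Delta|}{L}\le\log(2L)-(7K-1)+3.89K+0.08T\le1+\log T-0.125T.
\end{equation}

Together, \eqref{lower} and \eqref{upper} give $0.007T\le1+\log T$. This is
false for $T>1865$.
\end{proof}

\section{The even cases $k\le42$}\label{even}

\begin{proof}[Proof of Theorems~\ref{reduction} and~\ref{all-k}]
Apply Proposition~\ref{descent}. If the $u_i$ are not all equal, then
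Theorem~\ref{bound} applies with $h=\log H_k$ and gives $n<150\log H_k$. If
they are all equal, then by coprimality they equal $1$, so
$x(x+1)(2x+1)=abc$ divides $N_kD_kM_k$. This proves Theorem~\ref{all-k}.

Now let $k\le42$. In the second case $x^3<H_k$, so
$2^n\le S_k(x)\le x^{43}<H_k^{43/3}$ and $n<21\log H_k$. Finally,
Table~\ref{constants} gives $H_k\le H_{42}<1.21\cdot10^{37}$, whence
$150\log H_k<12810$.
\end{proof}

Some of the systems \eqref{system} have an evident solution with all
$u_i\in\{0,\pm1\}$ for every odd $n$, so they are solvable modulo every prime.
In \cite{CCH} these are handled with theorems of Darmon--Merel and Bennett. We
use Bennett's theorem in the same way, together with the known result for small
$x$.

\begin{theorem}\label{bennett}
\cite{Bennett} For $A,B\in\N$ and $n\ge3$, at most one pair $(X,Y)\in\N^2$
satisfies $|AX^n-BY^n|=1$.
\end{theorem}

\begin{theorem}\label{small-x}
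\cite{BHMP} The only solution of \eqref{main} with $x<25$ and $n\ge3$ is
$S_3(8)=6^4$.
\end{theorem}

\begin{prop}\label{evident}
Suppose \eqref{main} holds with $k\le42$ even and $n\ge3$. Then the triple
\eqref{abc} has none of the forms
\[
(1,b,1),\qquad(a,1,1),\qquad(m,m+1,2m+1),\qquad(m+1,m,2m+1)
\]
with $m\in\N$. Moreover, $k\ne2$.
\end{prop}

\begin{proof}
The first two forms give $|u_2^n-2u_i^n|=1$ with $i=0$ or $1$.
Theorem~\ref{bennett} forces $u_2=1$, so $2x+1=1$, which is absurd.

For the last two forms, Theorem~\ref{bennett} applied to $bu_1^n-au_0^n=1$
gives $u_0=u_1=1$. So $(a,b,c)=(x,x+1,2x+1)$, and \eqref{abc} shows that
$x(x+1)(2x+1)\mid D_k$. By Theorem~\ref{small-x} we have $x\ge25$, so
$D_k\ge33150$. Hence $D_k=1919190$ and $x\le98$. The divisors of $1919190$
between $25$ and $99$ are
\[
26,\ 30,\ 35,\ 37,\ 38,\ 39,\ 42,\ 57,\ 65,\ 70,\ 74,\ 78,\ 91,\ 95.
\]
Thus $x=37$ or $38$. But neither $75$ nor $77$ divides $1919190$.

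If $k=2$, then $a,b,c$ are integers with $abc=6$ and $c$ odd. The only triples
not yet excluded have $\{a,b\}=\{2,3\}$. Then Theorem~\ref{bennett} gives
$x=2$, and $S_2(2)=5$ is not a perfect power.
\end{proof}

\section{Conclusions}

The descent and the bound for the exponent need only classical facts about
Bernoulli numbers, Table~\ref{constants}, and the maximum principle.

To reach Theorem~\ref{cch}, one may take $n$ prime. The case $n=2$ is in
\cite{JPW}, and the cases $k\le10$ are in \cite{BGP}. What remains is
$12\le k\le42$, with $n$ an odd prime below $150\log H_k$ and $(a,b,c)$ one of
the triples of Remark~\ref{count} not covered by Proposition~\ref{evident}.
Such a case is excluded by any prime $\ell\nmid H_k$ with $\ell>k+1$ for which
no $\xi\in\F_\ell$ makes all of
\[
\xi/a,\qquad(\xi+1)/b,\qquad(2\xi+1)/c,\qquad S_k(\xi)
\]
$n$th powers in $\F_\ell$. This is the local test of \cite{CCH}, where it is
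used with $\ell\equiv1\pmod n$.

We have not run this test, and we do not claim that it always succeeds. The
computation in \cite{CCH} also uses modular forms, congruences modulo $n^2$,
and, for $n=3$, a Thue equation solver. For these remaining cases,
Theorem~\ref{cch} still rests on that computation.

\end{document}
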